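\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{Learning Weak Quantum Dissipation at Near-Optimal Cost by Nulling Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a well-isolated quantum system, the dissipation strength $\Gamma$ lies far below the Hamiltonian strength $\Lambda$. The best known guarantees for learning the dissipator are nevertheless set by $\Lambda$: accuracy $\eps$ costs $\tO(\Lambda^2/\eps^2)$ experiments and total evolution time $\tO(\Lambda/\eps^2)$. In this paper, we lower these costs to $\tO(\Lambda\Gamma/\eps^2)$ and $\tO(\Gamma/\eps^2)$, with the Hamiltonian unknown and no control during the evolution. We treat two classes of systems: arbitrary qubit Liouvillians, and spin lattices, for which $\Lambda$ and $\Gamma$ are strengths per site. Both costs are optimal up to logarithms, even among protocols with quantum memory. We also prove that separable preparation and readout cannot achieve the gain, and that sampling uniformly over the decoherence time forfeits it up to a logarithm.
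\end{abstract}

\maketitle

\section{Introduction}

Dissipation limits quantum computers, simulators and sensors, and one must know its form in order to counter it. A useful device performs many coherent oscillations before it decoheres. Its dissipation is therefore a small signal on a large coherent background, and the background itself is usually not known precisely.

Chen and Wu \cite{ChenWu} studied this regime by fitting a Lindblad equation to time traces with a neural ordinary differential equation. They recovered weak rates numerically for a spin-3/2 and a five-spin chain. From a sensitivity estimate, they recommended sampling up to about $1.7$ decoherence times. Their work gives no guarantee of convergence or bound on the number of measurement shots.

Rigorous protocols are now available for local systems \cite{Franca,Arad,Lewis,Mobus} and for sparse ones \cite{Ivashkov,Romanov,ZhouGong}. Chen and Yu \cite{ChenYu} learn every coefficient of an arbitrary Liouvillian of strength $\Lambda$ to error $\eps$, using $N=\tO(\Lambda^2/\eps^2)$ experiments and total evolution time $T=\tO(\Lambda/\eps^2)$. Here $\tO$ hides logarithms. For local systems of bounded degree, Refs.~\cite{Arad,Lewis} obtain the same costs with $\Lambda$ the strength per site. The matching lower bounds \cite{Arad,ChenYu} use dissipation of strength comparable to $\Lambda$, so they leave the case $\Gamma\ll\Lambda$ open. Total times set by the dissipation alone are known for narrower tasks, such as estimating the rates of known jump operators \cite{Brady} or testing the norm of the dissipator \cite{Cai,Bao}. Those results optimize $T$ and do not charge for the number of short evolutions.

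In this paper, we determine both costs of learning the full dissipator, up to logarithms, for all $\Gamma\le\Lambda$. There are three contributions, summarized in Table~\ref{tab}. First, for arbitrary Liouvillians we reduce $N$ and $T$ simultaneously by the factor $\Lambda/\Gamma$. Second, we obtain the same gain on spin lattices, with product inputs, few-spin readout and a cost logarithmic in the system size. Third, we prove a matching lower bound on $N$, and show that protocols with separable preparation and readout cannot gain more than a constant. The readout adapts an idea from tomography of nearly pure states \cite{Mahler} and from superresolution imaging \cite{TsangNairLu,Grace}: locate the dominant pure component, then count the rare events orthogonal to it.

\begin{table}[b]
\caption{Cost of learning the dissipator to entrywise error $\eps$, omitting constants and logarithms.}
\label{tab}
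\begin{ruledtabular}
\begin{tabular}{lcc}
 & $N$ & $T$\\ \hline
Earlier protocols \cite{ChenYu,Arad,Lewis} & $\Lambda^2/\eps^2$ & $\Lambda/\eps^2$\\
Earlier lower bound (\cite{Arad} at strength $\Gamma$) & $\Gamma^2/\eps^2$ & $\Gamma/\eps^2$\\
Protocols of Theorems \ref{thm:gen} and \ref{thm:loc} & $\Lambda\Gamma/\eps^2$ & $\Gamma/\eps^2$\\
Lower bound, Theorem \ref{thm:low}(a) & $\Lambda\Gamma/\eps^2$ & $\Gamma/\eps^2$\\
Separable lower bound, Theorem \ref{thm:low}(b) & $\Lambda^2/\eps^2$ & $\Lambda/\eps^2$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{General Method}

Let $n$ qubits evolve by $\dot\rho=L[\rho]$, where \cite{Lindblad,GKS}
\begin{equation}
L[\rho]=-\ii[H,\rho]+\sum_{P,Q\ne I}a_{PQ}\Big(P\rho Q-\frac12\{QP,\rho\}\Big).
\label{eq:L}
\end{equation}
The sum runs over Pauli strings, and the positive semidefinite Kossakowski matrix $a$ is uniquely fixed by $L$. Writing $a_{PQ}=\sum_\nu j_{\nu P}j_{\nu Q}^*$ gives traceless jump operators $J_\nu=\sum_Pj_{\nu P}P$. We put $K=\sum_\nu J_\nu^\dagger J_\nu$. Except in Sec.~\ref{sec:lattice}, the only prior knowledge is
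\begin{equation}
\|H\|\le\Lambda,\qquad \|K\|\le\Gamma\le\Lambda .
\label{eq:promise}
\end{equation}
Then $\Tr a=2^{-n}\Tr K\le\Gamma$, and $L$ has diamond norm at most $4\Lambda$.

An experiment, or run, prepares a state, applies $e^{tL}$ once without interruption, and records one outcome of a measurement (POVM). The measurement may depend on earlier outcomes. As in Refs.~\cite{Arad,Lewis,ChenYu}, preparation and measurement are ideal. The task is to estimate every $a_{PQ}$ to error $\eps\le\Gamma$, with failure probability at most $\delta<1/2$. Entries missing from the output are understood to be estimated as zero.

The obstacle is shot noise. In a run of length $t\sim1/\Lambda$, changing $a$ by $\eps$ shifts probabilities by about $\eps t$, while the Hamiltonian produces outcomes with variance of order one. This leads to $N\sim\Lambda^2/\eps^2$. We need a measurement with the same signal and variance of order $\Gamma t$.

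Let $e_0$ be a pure input and let $e_0,e_1,\dots,e_m$ be orthonormal. With $\rho_{ij}=\bra{e_i}\rho\ket{e_j}$, consider the minors
\begin{equation}
M_{ij}=\rho_{00}\rho_{ij}-\rho_{i0}\rho_{0j},\qquad 1\le i,j\le m .
\label{eq:minor}
\end{equation}
They vanish on every pure state. A related subtraction separates coherent and incoherent errors in process tomography \cite{Korotkov}. For $i,j\ge1$, the entries $\rho_{ij}$, $\rho_{i0}$ and $\rho_{0j}$ vanish at $t=0$. Hence $M(0)=0$ and
\begin{equation}
\dot M_{ij}(0)=\dot\rho_{ij}(0)=\sum_\nu\bra{e_i}J_\nu\ket{e_0}\bra{e_0}J_\nu^\dagger\ket{e_j},
\label{eq:slope}
\end{equation}
which does not involve $H$. The minors also stay small at finite times, because
\begin{equation*}
\frac{d}{dt}\Tr\rho^2=2\sum_\nu\Tr(\rho J_\nu\rho J_\nu^\dagger)-2\Tr(K\rho^2)\ge-2\Gamma .
\end{equation*}
In a complete basis, the principal $2\times2$ minors of $\rho$ are nonnegative and sum to $(1-\Tr\rho^2)/2$. Therefore, for every $H$,
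\begin{equation}
\Tr M(t)\le\Gamma t .
\label{eq:small}
\end{equation}

Our main tool converts this smallness into a small variance, although the dominant component of $\rho$ is unknown and $m$ may be large.

\begin{lemma}[Nulling measurement]\label{lem:null}
Let $0<\xi\le\mu\le1$ be given, and let $\rho$ be a state with $\rho_{00}\ge1/2$ and $\Tr M\le\mu$. Three rounds of single-copy measurements on
\begin{equation*}
O\big(\mu\,\xi^{-2}\ln(2m/\delta)\big)
\end{equation*}
copies estimate all $M_{ij}$ to error $\xi$, with probability at least $1-\delta$.
\end{lemma}

The first round estimates $\rho_{i0}/\rho_{00}$ coarsely and tilts each $e_i$ to cancel its coherent amplitude. The second discards the tilted directions that are too faint to matter, which prevents the many residual amplitudes from adding up to a large background. The third performs tomography on the remaining directions, whose total probability is at most $2\mu$.

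To pass from $M(t)$ to its slope we use polynomial interpolation, as in Refs.~\cite{Franca,Arad,ChenYu}.

\begin{lemma}\label{lem:diff}
Let $F(t)=\sum_{l\ge1}F_lt^l$ with $|F_l|\tau^l\le2^{1-l}$, and let $t_p=\tau\sin^2(p\pi/2q)$ for $p=1,\dots,q$. There are weights $w_p$, independent of $F$, such that $\max_p|\hat F_p-F(t_p)|\le\xi$ implies
\begin{equation}
\Big|\dot F(0)-\sum_{p=1}^q w_p\hat F_p\Big|\le\frac{2q^2}{\tau}\big(\xi+2^{1-q}\big).
\label{eq:diff}
\end{equation}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:A}. We will apply them with $\tau\sim1/\Lambda$, $\mu\sim\Gamma\tau$ and $\xi\sim\eps\tau$, up to logarithms, so that $\mu/\xi^2\sim\Lambda\Gamma/\eps^2$.

\section{Examples}

We now carry out the method for two classes of systems. The first has no structure at all, and the second has local interactions and an extensive Hamiltonian. The proofs are in Appendix~\ref{app:B}.

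\subsection{Arbitrary qubit system}

\begin{theorem}\label{thm:gen}
Let $\ell=\ln[2\Lambda/(\eps\delta)]$. There is a protocol that, for every $L$ obeying Eq.~\eqref{eq:promise}, estimates all $a_{PQ}$ to error $\eps$ with probability at least $1-\delta$, using
\begin{equation}
N=O\Big(\frac{\Lambda\Gamma}{\eps^2}\,\ell^7\Big),\qquad
T=O\Big(\frac{\Gamma}{\eps^2}\,\ell^7\Big).
\end{equation}
Each run lasts between $\Omega(1/(\Lambda\ell^2))$ and $1/(16\Lambda)$. The gate count and classical time are polynomial in $n$, $\Lambda/\eps$ and $\ln(1/\delta)$. If $n<n_0=\lceil2\log_2(\Gamma/\eps)\rceil+12$, the input includes $n_0-n$ idle reference qubits. Otherwise it includes none.
\end{theorem}

The protocol first lists the Pauli strings that can matter. It then prepares a random stabilizer state $\psi$ and applies the two lemmas to the directions $P\psi$, with $P$ in the list.

At fixed relative accuracy $\eps/\Gamma$, the number of runs grows linearly with $\Lambda/\Gamma$, up to logarithms, where the earlier bound grows quadratically. The total time depends on $\Lambda$ only through logarithms. The protocol never reconstructs $H$. If $H$ is wanted too, the algorithm of Ref.~\cite{ChenYu} supplies its coefficients to error $\eps\sqrt{\Lambda/\Gamma}$ within the same budget, up to logarithms.

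\subsection{Spin chains and lattices}\label{sec:lattice}

Fix a known family of sets of spins, which we call bonds. Each bond has at most $k$ spins and each spin lies in at most $\Delta$ bonds, with $k$ and $\Delta$ constant. Let $H=\sum_SH_S$, where $H_S$ acts on the bond $S$. Let $a_{PQ}=0$ unless $P$ and $Q$ are supported in a common bond. In place of Eq.~\eqref{eq:promise}, assume for every spin $i$ that
\begin{equation}
\sum_{S\ni i}\|H_S\|\le\Lambda,\qquad
\sum_{P\text{ or }Q\text{ acts on }i}|a_{PQ}|\le\Gamma\le\Lambda .
\label{eq:localpromise}
\end{equation}

\begin{theorem}\label{thm:loc}
Suppose the bonds have bounded diameter in a cubic lattice of fixed dimension $D$, open or periodic. Under Eq.~\eqref{eq:localpromise}, all $a_{PQ}$ can be estimated to error $\eps$ with probability at least $1-\delta$, using
\begin{equation}
N=\tO\Big(\frac{\Lambda\Gamma}{\eps^2}\ln\frac n\delta\Big),\qquad
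T=\tO\Big(\frac{\Gamma}{\eps^2}\ln\frac n\delta\Big),
\end{equation}
where $\tO$ hides powers of $\ln(2\Lambda/\eps)$. The inputs are product states with no reference qubits, and the readout is a product of measurements on patches of constant size. For general bonds the same statement holds with an extra factor $\exp[O(\sqrt{\ln(2\Lambda/\Gamma)})]$ in $N$ and $T$.
\end{theorem}

Equation~\eqref{eq:small} does not apply to a patch, because the Hamiltonian entangles the patch with its neighbors. We therefore surround the patch with a buffer of width $r$, prepared in $\ket{0\cdots0}$, and count an event only if the buffer is found unchanged. The Hamiltonian contribution to the minors then vanishes through order $t^r$. A width $r\sim\ln(\Lambda/\Gamma)$ makes it no larger than the dissipative contribution.

Theorem~\ref{thm:loc} covers both models of Ref.~\cite{ChenWu}. A spin-3/2 is a single bond of two qubits, and its fifteen rates are fixed linear combinations of the $a_{PQ}$. The nearest-neighbor chain, now of any length, needs patches of four spins. In both cases the jump operators may be unknown and non-Hermitian.

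\section{Learning Efficiency}

We next ask whether any other way of taking data can do better. Consider protocols that apply $e^{t_1L},e^{t_2L},\dots$ at most $N$ times, with classically and adaptively chosen durations of total length at most $T$. A \emph{general} protocol may use ancillas, quantum memory and arbitrary operations between applications. Each uninterrupted evolution counts as one application. A \emph{separable} protocol starts every run in a separable state, ends it with a separable POVM, and keeps only classical records. This class includes the product-Pauli protocols of Refs.~\cite{Franca,Arad,Lewis,Mobus,Ivashkov,ZhouGong}.

\begin{theorem}\label{thm:low}
Let $\eps\le\Gamma/24$ and $\Gamma\le\Lambda$. Suppose a protocol learns $a$ to entrywise error $\eps$ with probability at least $2/3$ for all one- and two-qubit Liouvillians obeying Eqs.~\eqref{eq:promise} and \eqref{eq:localpromise}.

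(a) For a general protocol, on some one-qubit instance,
\begin{equation}
\mathbb E\sum_j\min\Big\{t_j,\frac1{\Lambda^2t_j}\Big\}\ge\frac{\Gamma}{360\,\eps^2}.
\label{eq:lowa}
\end{equation}
Hence $N\ge\Lambda\Gamma/(360\eps^2)$ and $T\ge\Gamma/(360\eps^2)$.

(b) For a separable protocol, on some two-qubit instance,
\begin{equation}
\mathbb E\sum_j\min\Big\{t_j^2,\frac1{\Lambda^2}\Big\}\ge\frac1{18000\,\eps^2}.
\label{eq:lowb}
\end{equation}
Hence $N=\Omega(\Lambda^2/\eps^2)$ and $T=\Omega(\Lambda/\eps^2)$.

Both statements hold even if $H$ is known.
\end{theorem}

The proof is in Appendix~\ref{app:C}. Adding idle qubits extends the bounds to larger systems. Part (a) shows that Theorem~\ref{thm:gen} and the lattice case of Theorem~\ref{thm:loc} are optimal up to logarithms. Its bound on $T$ was known up to a constant \cite{Arad,Brady}. The bound on $N$ and the dependence on the individual durations are new. Part (b) shows that no fitting method applied to separable data can reproduce our gain. It is an analogue of Tsang's bound for local measurements of weak thermal light \cite{Tsang}.

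Equation~\eqref{eq:lowa} also constrains the sampling times. Take a uniform grid on $[0,t_{\max})$ starting at zero, with $\Lambda t_{\max}\ge1$ and equally many runs at each point. The summand is at most the nonincreasing function $\min\{1/\Lambda,1/(\Lambda^2t)\}$ and vanishes at $t=0$. Comparing the sum with the integral of that function gives
\begin{equation}
N\ge\frac{\Lambda^2\,\Gamma t_{\max}}{360\,\eps^2\,[1+\ln(\Lambda t_{\max})]}.
\end{equation}
The instances in part (a) have decoherence time $t_{\rm dc}=3/(4\Gamma)$. The window $t_{\max}\approx1.7\,t_{\rm dc}$ of Ref.~\cite{ChenWu} therefore requires $N=\Omega(\Lambda^2/[\eps^2\ln(2\Lambda/\Gamma)])$ for undriven evolution. That window was derived from the sensitivity to the \emph{mean} rate. Our instances share the same mean rate and differ in an anisotropy, which the Hamiltonian averages away after a time $1/\Lambda$. To resolve individual rates in the worst case, one should sample on the coherent time scale.

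\section{Summary and Outlook}

Up to logarithms, learning a dissipator of strength $\Gamma$ beneath a Hamiltonian of strength $\Lambda$ takes $\Lambda\Gamma/\eps^2$ runs and total time $\Gamma/\eps^2$. A nulling readout attains both without control during the evolution, whereas separable protocols lose a factor $\Lambda/\Gamma$ in each.

The gain has a price. Our measurements are adaptive and not Clifford, and Theorem~\ref{thm:loc} needs the candidate bonds, which Refs.~\cite{Arad,Lewis} can discover. We have not optimized constants or logarithms, so the advantage is asymptotic in $\Lambda/\Gamma$. It remains open whether the gain survives for unknown bonds at a cost logarithmic in $n$, and how preparation and measurement errors affect it. Continuous driving, such as the time-dependent probe of Ref.~\cite{ChenWu}, lies outside our model and may lower $N$ further.

\appendix

\section{Nulling Measurement and Differentiation}\label{app:A}

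\emph{A tomography primitive.} Let vectors $f_1,\dots,f_m$ obey $\sum_i\ket{f_i}\bra{f_i}\le I$. Put $\sigma_{ij}=\bra{f_i}\rho\ket{f_j}$ and suppose $\Tr\sigma\le w$. For $\zeta\le w$, we claim that
\begin{equation}
O\big(w\,\zeta^{-2}\ln(2m/\delta)\big)
\label{eq:prim}
\end{equation}
copies give all $\sigma_{ij}$ to error $\zeta$, with probability at least $1-\delta$.

Each POVM below is completed by a ``no click'' outcome, on which every estimator is zero. For the diagonal entries, measure $\{\ket{f_i}\bra{f_i}\}$ and use the indicator of outcome $i$. For the other entries, draw independent uniform phases $z_1,\dots,z_m$. Put $f(z)=\sum_iz_if_i$ and $z^{(l)}_j=z_je^{2\pi\ii jl/m}$ for $l=1,\dots,m$. Measure the elements $\ket{f(z^{(l)})}\bra{f(z^{(l)})}/m$, which sum to $\sum_i\ket{f_i}\bra{f_i}$. On outcome $l$, record $z^{(l)}_iz^{(l)*}_j$. Each $z^{(l)}$ is uniformly distributed, so for $i\ne j$ the mean is
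\begin{equation*}
\mathbb E_z\sum_{i',j'}z_iz_j^*\,z_{i'}^*z_{j'}\,\sigma_{i'j'}=\sigma_{ij}.
\end{equation*}
Every estimator has modulus at most one and second moment at most $w$. Bernstein's inequality and a union bound give Eq.~\eqref{eq:prim}.

\begin{proof}[Proof of Lemma~\ref{lem:null}]
Put $\beta=\xi/(4\sqrt\mu)$, $c_i=\rho_{i0}/\rho_{00}$ and
\begin{equation*}
G_{ij}=M_{ij}/\rho_{00}=\rho_{ij}-\rho_{00}c_ic_j^* .
\end{equation*}
As a Schur complement, $G$ is positive semidefinite, and $\Tr G\le2\mu$. Also $\sum_i|c_i|^2\le(1-\rho_{00})/\rho_{00}\le1$. We allow each round failure probability $\delta/3$.

\emph{Round 1.} Apply the primitive to $e_0,\dots,e_m$ with $w=1$ and $\zeta=\beta/8$, and clip $\hat\rho_{00}$ to $[1/2,1]$. Then $\hat\rho_{i0}/\hat\rho_{00}$ is within $\beta/2$ of $c_i$. Reduce its modulus by $\beta/2$, stopping at zero, and call the result $\hat c_i$. We have $|\hat c_i-c_i|\le\beta$ and $|\hat c_i|\le|c_i|$, so $\|\hat c\|_2\le1$. (Abort if this last condition fails.) Define
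\begin{equation*}
\bra{f_i}=\big(\bra{e_i}-\hat c_i\bra{e_0}\big)/\sqrt2 .
\end{equation*}
Their Gram matrix is $(I+\hat c\hat c^\dagger)/2\le I$, so $\sum_i\ket{f_i}\bra{f_i}\le I$. Expanding $\sigma_{ij}=\bra{f_i}\rho\ket{f_j}$ gives
\begin{equation}
2\sigma_{ij}=G_{ij}+\rho_{00}(c_i-\hat c_i)(c_j-\hat c_j)^* .
\label{eq:null}
\end{equation}
Thus $|2\sigma_{ij}-G_{ij}|\le\beta^2$ and $G_{ii}\le2\sigma_{ii}$.

\emph{Round 2.} Measure $\{\ket{f_i}\bra{f_i}\}$ on $O(\beta^{-2}\ln(2m/\delta))$ copies. Let $\mathcal I$ be the set of indices with observed frequency at least $2\beta^2$. By the multiplicative Chernoff bounds, $\sigma_{ii}\ge\beta^2$ on $\mathcal I$ and $\sigma_{ii}\le4\beta^2$ off $\mathcal I$.

For $i\notin\mathcal I$ and any $j$, positivity gives
\begin{equation*}
|M_{ij}|\le\sqrt{G_{ii}G_{jj}}\le\sqrt{8\beta^2\cdot2\mu}=\xi .
\end{equation*}
We output zero for these rows and the corresponding columns. For $i\in\mathcal I$, Eq.~\eqref{eq:null} gives $2\sigma_{ii}\le G_{ii}+\sigma_{ii}$. Hence $\sum_{i\in\mathcal I}\sigma_{ii}\le2\mu$.

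\emph{Round 3.} Apply the primitive to $\{f_i\}_{i\in\mathcal I}$ with $w=2\mu$ and $\zeta=\xi/4$, and output $\hat M_{ij}=2\hat\rho_{00}\hat\sigma_{ij}$. Since $\xi\le\mu\le1$,
\begin{equation*}
|\hat M_{ij}-M_{ij}|\le\frac\xi2+\beta^2+\frac\beta8\,2\mu\le\frac\xi2+\frac\xi{16}+\frac\xi{16}<\xi .
\end{equation*}
Each round uses $O(\mu\xi^{-2}\ln(2m/\delta))$ copies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Add the node $t_0=0$, and let $w_p$ be the derivative at zero of the $p$th Lagrange polynomial. The rule $\sum_{p=0}^qw_pF(t_p)$ equals $\dot F(0)$ for polynomials of degree at most $q$. The product formula for Lagrange polynomials shows that $w_p$ has sign $(-1)^{p-1}$. The Chebyshev polynomial $T_q(1-2t/\tau)$ takes the value $(-1)^p$ at $t_p$, so applying the rule to it gives $\sum_p|w_p|=2q^2/\tau$. The tail $\sum_{l>q}F_lt^l$ has zero slope at the origin and modulus at most $2^{1-q}$ on $[0,\tau]$. As $F(0)=0$, Eq.~\eqref{eq:diff} follows.
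\end{proof}

\section{Proofs for the Two Examples}\label{app:B}

\subsection{Proof of Theorem \ref{thm:gen}}

Set
\begin{equation*}
\tau=\frac1{16\Lambda},\quad \mu=\Gamma\tau,\quad
\xi=\frac{\eps\tau}{16q^2},\quad \eta=\frac{\eps^2\tau}{4\Gamma q^2},
\end{equation*}
and choose $q=O(\ell)$ with $2^{1-q}\le\min\{\xi,\eta\}$. The $l$th Taylor coefficient of a matrix element of $\rho(t)$ is at most $(4\Lambda)^l/l!$ in modulus. That of a minor is therefore at most $2(8\Lambda)^l/l!$. Both satisfy the coefficient bound of Lemma~\ref{lem:diff}.

\emph{Candidate list.} Call $P$ relevant if $a_{PP}\ge\eps^2/\Gamma$. At most $\Gamma^2/\eps^2$ strings are relevant. If $P$ or $Q$ is not relevant, then $|a_{PQ}|\le\sqrt{a_{PP}a_{QQ}}\le\eps$, so zero is a valid estimate.

We find the relevant strings by displacement sampling \cite{ChenYu,ZhouGong}. Label strings by $P\propto X^uZ^v$ with $u,v\in\{0,1\}^n$. Prepare a uniformly random basis state $\ket x$, evolve it, and measure in the same basis. Let $\pi_u(t)$ be the probability of finding $x\oplus u$. For $u\ne0$ we have $\pi_u(0)=0$ and
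\begin{equation*}
\dot\pi_u(0)=\mathbb E_x\sum_\nu|\bra{x\oplus u}J_\nu\ket x|^2=\sum_va_{(u,v),(u,v)} .
\end{equation*}
If $(u,v)$ is relevant, this is at least $\eps^2/\Gamma$. Lemma~\ref{lem:diff} with all $\hat F_p=0$ then forces $\max_p\pi_u(t_p)\ge\eta$. So $O(\ell/\eta)$ runs at each node reveal every such $u$, except with probability $\delta/4$. The same experiment in the $X$ basis reveals every relevant $v\ne0$.

Add zero to both lists of observed displacements, and let $\mathcal C$ be their Cartesian product without the identity. With probability at least $1-\delta/2$, it contains all relevant strings. This stage uses $O(\ell^4\Lambda\Gamma/\eps^2)$ runs, so $\ln(2+|\mathcal C|)=O(\ell)$.

\emph{One trial.} Let $d=2^{\max(n,n_0)}\ge2^{12}\Gamma^2/\eps^2$, and draw a uniformly random stabilizer state $e_0=\psi$ in dimension $d$. Each $P\psi$ equals, up to a known phase, a vector of the orthonormal stabilizer basis containing $\psi$. Let $e_1,\dots,e_m$ be the basis vectors other than $e_0$ that arise from $P\in\mathcal C$.

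For $t\le\tau$ we have $\rho_{00}\ge1-4\Lambda t\ge3/4$, and $\Tr M\le\mu$ by Eq.~\eqref{eq:small}. Apply Lemma~\ref{lem:null} at each node with failure probability $1/(8q)$, and then apply Lemma~\ref{lem:diff}. With probability at least $7/8$, this gives every $\dot M_{ij}(0)$ to error $\eps/4$. By Eq.~\eqref{eq:slope}, it gives
\begin{equation*}
\tilde a_{PQ}=\sum_\nu\bra\psi PJ_\nu\ket\psi\,\bra\psi QJ_\nu\ket\psi^*
\end{equation*}
to the same error for $P,Q\in\mathcal C$, unless $P\psi$ or $Q\psi$ is proportional to $\psi$. In that case the trial reports zero.

Stabilizer states form a 2-design \cite{Dankert}, so for nonidentity strings $R$ and $R'$,
\begin{equation*}
\mathbb E\,\bra\psi R\ket\psi\bra\psi R'\ket\psi=\frac{\delta_{RR'}}{d+1}.
\end{equation*}
In particular, $P\psi\propto\psi$ has probability $1/(d+1)$. Write $\bra\psi PJ_\nu\ket\psi=j_{\nu P}+y_{\nu P}$, where $y_{\nu P}=\sum_{R\ne P}j_{\nu R}\bra\psi PR\ket\psi$. Then $\mathbb E\sum_\nu|y_{\nu P}|^2\le\Gamma/(d+1)$.

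Fix $P,Q\in\mathcal C$. If $\sum_\nu|y_{\nu P}|^2$ and $\sum_\nu|y_{\nu Q}|^2$ are both at most $\eps^2/(144\Gamma)$, the Cauchy--Schwarz inequality gives
\begin{equation*}
|\tilde a_{PQ}-a_{PQ}|\le\frac\eps6+\frac{\eps^2}{144\Gamma}\le\frac\eps4 .
\end{equation*}
By Markov's inequality, the trial therefore estimates $a_{PQ}$ to error $\eps/2$ except with probability
\begin{equation*}
\frac18+\frac{2+288\Gamma^2/\eps^2}{d+1}\le\frac14 .
\end{equation*}

\emph{Amplification and cost.} Perform $O(\ell)$ independent trials, and take the medians of the real and imaginary parts. By Hoeffding's inequality and a union bound over $\mathcal C^2$, all errors are at most $\eps/\sqrt2$, except with probability $\delta/2$. The number of runs is $O(\ell\cdot q\cdot\mu\xi^{-2}\ell)=O(\ell^7\Lambda\Gamma/\eps^2)$. Each has duration in $[\tau/q^2,\tau]$, which gives the bound on $T$.

For the readout, undo the Clifford circuit that prepares $\psi$, so that the $e_i$ become known bit strings. A reversible lookup table moves the index $i$ into a work register of dimension $O(m)$ and flags all other strings as ``no click''. Each POVM of Lemma~\ref{lem:null} acts on this register and has $O(m)$ outcomes. The gate count and classical time are thus polynomial in $n$ and $N$. \hfill$\square$

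\subsection{Proof of Theorem \ref{thm:loc}}

For a set of spins $A$, let $A^+$ be its union with all bonds that meet it. For a target bond $S$, take the patch $A=S^+$, which has constant size. Let $B$ be obtained from $A$ by $r\ge1$ further such enlargements, and let $b\ge k$ bound $|B|$ for all $S$. Color the bonds with $n_c$ colors so that bonds of equal color have disjoint sets $B$. Greedy coloring gives $b,n_c=O(r^D)$ on a lattice, and $b,n_c=e^{O(r)}$ in general. Choose $\theta$ and $\tau$ with
\begin{equation}
0<\theta\le\frac14,\qquad(2\theta)^r\le\frac\Gamma\Lambda,\qquad\tau=\frac\theta{4\Lambda b}.
\label{eq:theta}
\end{equation}

Prepare a pure product state that equals $\psi$ on $A$ and $\ket{0\cdots0}$ on $B\setminus A$. Complete $\psi_0=\psi$ to an orthonormal basis $\{\psi_i\}$ on $A$, and put $e_i=\psi_i\otimes\ket{0\cdots0}$. Below, $\rho_{ij}$ and $M_{ij}$ refer to the reduced state on $B$.

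\emph{Taylor coefficients.} We use the standard support-growth estimate, as in Ref.~\cite{Arad}. Let $\mathcal O$ have norm one and support in $B$. Expand $(L^\dagger)^l[\mathcal O]$ into sequences of local terms. A term contributes only if it meets the support accumulated so far, which before the $j$th step has size at most $b+(j-1)k\le jb$. Per spin, the Hamiltonian terms have total norm at most $2\Lambda$ and the dissipative terms at most $2\Gamma$. Hence $\|(L^\dagger)^l[\mathcal O]\|\le l!\,(4\Lambda b)^l$. The sequences with at least one dissipative term contribute at most
\begin{equation}
l!\,b^l\big[(2\Lambda+2\Gamma)^l-(2\Lambda)^l\big]\le l!\,(4\Lambda b)^l\,\frac{l\,\Gamma}{2\Lambda}.
\label{eq:disspart}
\end{equation}

Take $\mathcal O=\ket{e_j}\bra{e_i}$. For $t\le\tau$, the $l$th Taylor term of $\rho_{ij}$ is at most $\theta^l$, so $\rho_{00}\ge2/3$. The $l$th term of $M_{ij}$ is at most $2(l+1)\theta^l\le2(2\theta)^l$, so Lemma~\ref{lem:diff} applies.

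\emph{Size of the minors.} Let $\rho^H$ and $M^H$ be the corresponding quantities for $a=0$. We claim that the Taylor coefficients of $M^H$ vanish through order $r$. Replace each $tH_{S'}$ by $x_{S'}H_{S'}$, with independent real variables $x_{S'}$. A monomial of degree at most $r$ involves at most $r$ bonds. Its coefficient is unchanged if all other variables are set to zero.

Having done so, let $C$ be the union of $A$ with the remaining bonds that are connected to $A$ through remaining bonds. Then $C\subseteq B$, and $C$ does not interact with its complement. The evolved state is therefore a pure state on $C$ times a state on the complement. It follows that the matrix $(\rho^H_{ij})$ has rank at most one. Its minors vanish identically, which proves the claim.

For $t\le\tau$, the claim and Eq.~\eqref{eq:theta} give
\begin{equation*}
|M^H_{ij}|\le\sum_{l>r}2(2\theta)^l\le4(2\theta)^{r+1}\le8\theta\,\Gamma/\Lambda .
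\end{equation*}
Equation~\eqref{eq:disspart} gives $|\rho_{ij}-\rho^H_{ij}|\le(\Gamma/2\Lambda)\sum_ll\theta^l\le\theta\Gamma/\Lambda$. All entries have modulus at most one, so $|M_{ij}|\le12\theta\Gamma/\Lambda$. Lemma~\ref{lem:null} therefore applies with
\begin{equation}
\mu=\min\{1,\;12\cdot2^{|A|}\,\theta\,\Gamma/\Lambda\}.
\end{equation}
Its measurements consist of a computational-basis measurement of the buffer and a POVM on $A$.

\emph{The slopes.} For $i,j\ge1$, only the terms $P\rho Q$ contribute to $\dot\rho_{ij}(0)$, and only when both strings act nontrivially on $A$. Such terms are supported in $A^+\subseteq B$. Thus
\begin{align*}
\dot M_{ij}(0)&=\sum_{P,Q}a^A_{PQ}\bra{\psi_i}P\ket\psi\bra\psi Q\ket{\psi_j},\\
a^A_{PQ}&=\sum_{P',Q'}a_{P\otimes P',Q\otimes Q'}\bra0P'\ket0\bra0Q'\ket0 ,
\end{align*}
where $P,Q\ne I$ act on $A$ and $P',Q'$ act on $B\setminus A$. The matrix $a^A$ depends neither on $\psi$ nor on the state outside $B$. If $P$ and $Q$ are supported in $S$, any bond contributing to $a^A_{PQ}$ meets $S$ and so lies in $A$. In that case $a^A_{PQ}=a_{PQ}$.

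\emph{Inversion.} For $z\in\mathbb C^A$, take $\psi\propto\bigotimes_j(\ket0+z_j\ket1)$. Define
\begin{align*}
W_0(z_j)&=(\ket0+z_j\ket1)\bra0,\\
W_1(z_j)&=(\ket0+z_j\ket1)(\bra1-z_j\bra0)\\
&=\ket0\bra1-z_jZ-z_j^2\ket1\bra0 .
\end{align*}
For a nonzero bit string $x$, the operator $W_x(z)=\bigotimes_jW_{x_j}(z_j)$ has the form $\ket\psi\bra\phi$ with $\phi\perp\psi$. So $\dot M(0)$ linearly determines, for all $x,x'\ne0$,
\begin{equation}
\sum_{P,Q}a^A_{PQ}\,\Tr[PW_x(z)]\,\Tr[QW_{x'}(z)]^* .
\label{eq:poly}
\end{equation}
This is a polynomial of degree at most two in each $z_j$ and each $z_j^*$. For one spin, the nine such monomials are linearly independent functions, so there are nine points at which their evaluation matrix is invertible. The product grid of $9^{|A|}$ inputs thus determines every coefficient of Eq.~\eqref{eq:poly}.

These coefficients are the values of the Hermitian form $a^A$ on all pairs of operator coefficients of the $W_x(z)$. The operator coefficients of $W_x$ span every product with traceless factors where $x_j=1$ and $\ket0\bra0$ elsewhere. Taken over all $x\ne0$, they span a space of dimension $4^{|A|}-1$, which is the space of all traceless operators on $A$. Hence $a^A$ is a fixed linear function of the slopes on the grid. This function amplifies entrywise errors by at most a constant $C_0\ge1$ that depends only on $|A|$.

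\emph{Cost.} Take $\xi=\eps\tau/(4C_0q^2)\le\mu$, and $q=O(\ln[b\Lambda/(\theta\eps)])$ with $2^{1-q}\le\xi$. Lemmas~\ref{lem:null} and \ref{lem:diff} then give $a^A$ to error $\eps$.

Patches of one color are treated in the same runs, with all spins outside their sets $B$ prepared in $\ket0$. For each grid point, the global input is fixed across nodes and rounds. Given all earlier outcomes, the outcome distribution in $B$ depends only on its reduced state and its own POVM. Lemma~\ref{lem:null} thus holds for each patch, and a union bound over bonds, grid points and nodes gives
\begin{equation*}
N=O\Big(\frac{n_cb^2q^5}{\theta}\,\frac{\Lambda\Gamma}{\eps^2}\ln\frac{nq}\delta\Big),\qquad T\le N\tau .
\end{equation*}
On a lattice, choose $\theta=1/4$ and $r=\lceil\log_2(2\Lambda/\Gamma)\rceil$. In general, choose $r=\lceil\sqrt{\log_2(2\Lambda/\Gamma)}\,\rceil$ and $\theta=2^{-r-1}$. Both choices satisfy Eq.~\eqref{eq:theta} and give the stated bounds. \hfill$\square$

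\section{Solutions of the Lindblad Equation and Lower Bounds}\label{app:C}

For each part of Theorem~\ref{thm:low}, we give two Liouvillians with the same $H$ whose matrices $a$ differ by more than $2\eps$ in some entry. A learner distinguishes them with probability at least $2/3$. The relative entropy between its two output distributions is then at least $(\ln2)/3>1/5$. Suppose that a run of length $t$ contributes at most $\mathcal K(t)$, conditionally on the past. The chain rule and data processing give
\begin{equation}
\mathbb E\sum_j\mathcal K(t_j)\ge1/5 .
\label{eq:chain}
\end{equation}
Throughout, $\vartheta=\min\{t,1/\Lambda\}$ and $E=e^{-4\gamma t}$.

\subsection{General protocols}

Take $H=\Lambda Z$ and $a=\operatorname{diag}(\gamma+s,\gamma-s,\gamma)$ in the basis $X,Y,Z$, with $\gamma=\Gamma/3$ and $s=\pm2\eps$. Note that $|s|\le\gamma/2$. The Bloch vector evolves by the matrix $E\,(e^{t\mathsf A}\oplus1)$, where
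\begin{equation*}
\mathsf A=2\begin{pmatrix}s&-\Lambda\\ \Lambda&-s\end{pmatrix},\qquad \mathsf A^2=-\omega^2,
\end{equation*}
and $\omega=2\sqrt{\Lambda^2-s^2}\ge\Lambda$. All three modes decay at rate $4\gamma$, so $t_{\rm dc}=3/(4\Gamma)$.

Let $\mathsf R_\varphi$ be the planar rotation by $\varphi$, and put $u=2s\sin(\omega t)/\omega$. From $e^{t\mathsf A}=\cos\omega t+\mathsf A\sin(\omega t)/\omega$ we obtain
\begin{align*}
e^{t\mathsf A}&=\kappa\,\mathsf R_\varphi+u\operatorname{diag}(1,-1)\\
&=\mathsf R_{\varphi/2}\operatorname{diag}(\kappa+u,\kappa-u)\,\mathsf R_{\varphi/2},
\end{align*}
where $\kappa$ and $\varphi$ do not depend on the sign of $s$. So $e^{tL}$ is a Pauli channel placed between two rotations that are common to both hypotheses. Its error probabilities are
\begin{equation*}
p_{I,Z}=\frac{1+E\pm2E\kappa}4,\qquad p_{X,Y}=\frac{1-E\pm2Eu}4 .
\end{equation*}

As in the classical simulation method \cite{Demkowicz,Arad}, reveal to the learner which Pauli error occurred. Any general protocol can be simulated from these labels, so it suffices to bound their relative entropy. Reversing $s$ exchanges $p_X$ and $p_Y$. Put
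\begin{equation*}
y=\frac{2|u|}{e^{4\gamma t}-1}\le\frac{|u|}{2\gamma t}\le\frac{|s|}\gamma\le\frac12 .
\end{equation*}
Using $|u|\le2|s|\vartheta$, the relative entropy of one label is
\begin{equation*}
E|u|\ln\frac{1+y}{1-y}\le3|u|y\le\frac{6s^2\vartheta^2}{\gamma t}=\frac{72\eps^2}\Gamma\,\frac{\vartheta^2}t .
\end{equation*}
Since $\vartheta^2/t=\min\{t,1/(\Lambda^2t)\}$, Eq.~\eqref{eq:chain} gives Eq.~\eqref{eq:lowa}. This quantity is at most $1/\Lambda$ and at most $t$, which gives the bounds on $N$ and $T$. \hfill$\square$

\subsection{Separable protocols}

Take $H=\Lambda Z_1$. Let $a_{PP}=\gamma=\Gamma/8$ for the six one-qubit Pauli strings, let $a_{X_1X_2}=a_{X_2X_1}=s$ be the off-diagonal entries between $X_1$ and $X_2$, and let all other entries vanish. The two hypotheses are $s=3\eps\le\gamma$ and $s=0$. Both have $a\ge0$ and obey both strength bounds.

Write $L=\mathcal H+\mathcal D+s\mathcal V$, where $\mathcal H=-\ii[H,\cdot\,]$ and
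\begin{equation*}
\mathcal V=(-\ii[X,\cdot\,])\otimes(-\ii[X,\cdot\,]).
\end{equation*}
The depolarizing part $\mathcal D$ multiplies a Pauli string of weight $w$ by $-4\gamma w$. Both $\mathcal H$ and $\mathcal V$ preserve the weight subspaces, so they commute with $\mathcal D$.

By convexity and data processing, we may assume a product input $\rho$ and POVM elements $F=F_1\otimes F_2$. For $s=0$ the output is a product state $\sigma=\sigma_1\otimes\sigma_2$ with $\sigma_j\ge(1-E)I/2$. Hence
\begin{equation}
p_0(F)=\Tr(F\sigma)\ge(1-E)^2\Tr F/4 .
\label{eq:floor}
\end{equation}
For general $s$ the output is $\mathcal W[\sigma]$, with $\mathcal W=e^{t(\mathcal H+s\mathcal V)}e^{-t\mathcal H}$. This map obeys $\dot{\mathcal W}=s\mathcal W\mathcal V_t$, where $\mathcal V_t=e^{t\mathcal H}\mathcal Ve^{-t\mathcal H}$. Split it as $\mathcal W=1+s\mathcal A+\mathcal R$, with
\begin{equation*}
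\mathcal A=\int_0^t\mathcal V_{t'}\,dt'=\frac{\sin\Lambda t}\Lambda\,(-\ii[U,\cdot\,])\otimes(-\ii[X,\cdot\,])
\end{equation*}
and $U=X\cos\Lambda t+Y\sin\Lambda t$, a Hermitian unitary.

For the first-order part, the Cauchy--Schwarz inequality gives
\begin{equation*}
|\Tr(F_1[U,\sigma_1])|^2\le4\Tr(F_1\sigma_1)\Tr(F_1U\sigma_1U),
\end{equation*}
and likewise on the second qubit with $X$ in place of $U$. Multiplying the two bounds and summing over outcomes,
\begin{equation}
\sum_F\frac{|s\Tr(F\mathcal A[\sigma])|^2}{p_0(F)}\le16s^2\vartheta^2 .
\label{eq:first}
\end{equation}

For the remainder, $\dot{\mathcal R}=s(s\mathcal A+\mathcal R)\mathcal V_t$. In the norm induced by the trace norm, $\|\mathcal V_t\|\le4$ and $\|\mathcal A\|\le4\vartheta$. Gr\"onwall's inequality gives $\|\mathcal R\|\le4s\vartheta(e^{4st}-1)$. The map $\mathcal R$ annihilates strings of weight at most one, so $\mathcal R[\sigma]=E^2\,\mathcal R[e^{t\mathcal H}\rho]$. As $s\le\gamma$, it follows that $\|\mathcal R[\sigma]\|_1\le4s\vartheta(1-E)$. With Eq.~\eqref{eq:floor} and $\sum_F\Tr F=4$,
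\begin{equation}
\sum_F\frac{|\Tr(F\mathcal R[\sigma])|^2}{p_0(F)}\le256s^2\vartheta^2 .
\label{eq:rest}
\end{equation}

By Eqs.~\eqref{eq:first} and \eqref{eq:rest} and the triangle inequality, the $\chi^2$ divergence of one run is at most $(4+16)^2s^2\vartheta^2=3600\eps^2\vartheta^2$. It bounds the relative entropy, so Eq.~\eqref{eq:chain} gives Eq.~\eqref{eq:lowb}. The bounds on $N$ and $T$ follow from $\vartheta^2\le1/\Lambda^2$ and $\vartheta^2\le t/\Lambda$. \hfill$\square$

\end{document}
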